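\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
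\DeclareMathOperator{\im}{im}

\begin{document}

\title{Hodge Laplacians on smooth distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a bracket-generating distribution of step at most $r$, with arbitrary singularities of its growth vector. We extend the horizontal differential $d_H$ to a canonical complex of differential operators, in which all subsequent operators have horizontal order $r$. The complex is functorial under horizontal maps, homotopy equivalent to the de Rham complex, and maximally hypoelliptic. This gives a Hodge theorem on every compact sub-Riemannian manifold. For any distribution on a compact manifold that generates a singular foliation, we obtain self-adjoint Laplacians in all degrees, determine their domains, and identify their kernels with reduced leafwise cohomology. The construction uses a filtered differential graded algebra built from the free Lie algebroid on $H$.
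\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper extends the horizontal differential of a smooth distribution to a natural complex and develops the Hodge theory of that complex. Throughout, $M$ is a connected $n$-manifold without boundary, $H\subset TM$ is a smooth subbundle of rank $p\geq1$, and $d_Hf=df|_H$. Let $\cF$ be the $C^\infty(M)$-module spanned by the sections of $H$ and their iterated brackets. We say that $H$ has \emph{step at most $r$} if brackets of length at most $r$ span $\cF$, and that it is \emph{bracket-generating} if $\cF$ contains all vector fields. A differential operator has \emph{horizontal order $m$} if it is locally a sum of products of at most $m$ sections of $H$, with matrix coefficients.

Kordyukov \cite{Kor} studied the Laplacian $\Delta_H=d_H^*d_H$ on functions. He singled out as an open problem the construction of natural operators on forms for an arbitrary distribution. The difficulty is that $d_H$ extends to a complex on $\Lambda^\bullet H^*$ by the usual formula only when $H$ is integrable. The known general substitutes require the brackets of each length to span a subbundle, that is, they require $H$ to be \emph{equiregular}. Our first theorem needs no such assumption.

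\begin{theorem}\label{t:complex}
Fix $r\geq1$. To every bracket-generating distribution $H$ of step at most $r$ one can attach, with no auxiliary choices, vector bundles $E^k$ of finite rank and a complex
\begin{equation}\label{e:complex}
C^\infty(M,E^0)\xrightarrow{D_0}C^\infty(M,E^1)\xrightarrow{D_1}C^\infty(M,E^2)\xrightarrow{D_2}\cdots
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $E^0=M\times\R$, $E^1=H^*$ and $D_0=d_H$. For $k\geq1$, the operator $D_k$ has horizontal order $r$. The rank of $E^k$ depends only on $n,p,r,k$.
\item[(b)] If $(M',H')$ is another such distribution, every smooth map $\phi:M\to M'$ with $d\phi(H)\subset H'$ induces bundle maps $\phi^*E'^k\to E^k$. They define a map of complexes and respect composition.
\item[(c)] The complex is homotopy equivalent to the de Rham complex, all maps and homotopies being differential operators. In particular, it resolves the constant sheaf.
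\item[(d)] It is a Rockland complex in the sense of Definition~\ref{d:rock} below.
\end{enumerate}
\end{theorem}

Now let $M$ be compact, with a positive smooth density $\mu$ and a metric $g$ on $H$. Choose metrics on $E^k$ for $k\geq2$. A Riemannian metric on $M$ determines all these data (Remark~\ref{r:metrics}). Put
\begin{equation}\label{e:lapl}
\begin{gathered}
\Delta_0=\Delta_H,\qquad \Delta_1=(d_Hd_H^*)^r+D_1^*D_1,\\
\Delta_k=D_{k-1}D_{k-1}^*+D_k^*D_k\quad(k\geq2).
\end{gathered}
\end{equation}
These are differential operators of horizontal orders $m_0=2$ and $m_k=2r$ for $k\geq1$. Let $S^m(E^k)$ be the space of sections whose horizontal derivatives of order at most $m$ lie in $L^2$. Write $S^{-m}$ for its dual and $S^\infty=\bigcap_mS^m$.

\begin{theorem}\label{t:hodge}
Let $M$ be compact and $H$ be bracket-generating of step at most $r$. Each $\Delta_k$ is hypoelliptic and essentially self-adjoint. Its closure has domain $S^{m_k}(E^k)$ and discrete spectrum. Moreover,
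\[
C^\infty(M,E^k)=\ker\Delta_k\oplus\im D_{k-1}\oplus\im D_k^*,
\qquad \ker\Delta_k\cong H^k_{\rm dR}(M).
\]
\end{theorem}

Next we drop the bracket-generating condition. As in \cite{Kor}, we assume only that $\cF$ is finitely generated, so that it is a singular foliation. On a compact manifold this means that $H$ has finite step, and it holds for every real-analytic distribution. Since $H$ is bracket-generating on each leaf of $\cF$, Theorem~\ref{t:complex} applies leaf by leaf. We obtain Borel bundles $E^k$ over $M$, whose ranks depend on the dimension of the leaf. In Section~\ref{s:prelim} we define a space $\cE^k$ of bounded, leafwise smooth sections of $E^k$ and a class of admissible metrics. When all leaves have the same dimension, these are just the smooth sections and the smooth metrics.

\begin{theorem}\label{t:general}
Let $M$ be compact and $H$ be any distribution of step at most $r$. Define $\Delta_k$ by \eqref{e:lapl}, using admissible metrics.
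\begin{enumerate}
\item[(a)] For each $l\geq1$, the operator $\Delta_k^l$ with domain $\cE^k$ is essentially self-adjoint in $L^2(M,E^k)$. The domain of its closure is $S^{lm_k}(E^k)$.
\item[(b)] If $\varphi$ is a Schwartz function, then $\varphi(\Delta_k):S^{-m}(E^k)\to S^m(E^k)$ is bounded for all $m$.
\item[(c)] The kernel of $\Delta_k$ is canonically isomorphic to the $k$-th reduced cohomology of the de Rham complex of leafwise forms $\omega$ such that $\omega(Z_1,\dots,Z_k)\in S^\infty$ for all $Z_i\in\cF$. This space depends only on $\cF$.
\end{enumerate}
\end{theorem}

Reduced cohomology means closed forms modulo the closure of the exact ones. Already for $k=0$, part (a) replaces the unspecified gain in the subelliptic estimate of \cite{Kor} by the exact domain.

The generality has a price. The bundles $E^k$ are usually larger than $\Lambda^kT^*M$, and the complex usually does not stop, although it is exact in degrees above $n$. Proposition~\ref{p:length} shows that infinite length is unavoidable among complexes that are exact on weighted jets. The order $r$ cannot be lowered in general (Section~\ref{s:examples}).

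The model for these results is Rumin's complex on contact manifolds \cite{Ru94}, and the powers in \eqref{e:lapl} follow Rumin and Seshadri \cite{RuS}. Rumin \cite{Ru99} later treated equiregular distributions under a further constant rank condition. Dave and Haller \cite{DH} developed the corresponding analysis on filtered manifolds. In that generality the complex involves a choice of splitting and its operators mix different orders, so its Hodge theory uses pseudodifferential Laplacians. Thus the combination of properties in Theorem~\ref{t:complex} appears to be new even for equiregular distributions. Other equiregular constructions are given in \cite{BEGN,FT,Tri}, and Fischer and Tripaldi \cite{FT} name the singular case as a desirable generalization.

In the singular case, Calin, Chang and Eastwood \cite{CCE} found complexes for the Grushin and Martinet models by symmetry reduction. Androulidakis and Kordyukov \cite{AK} constructed a Hodge Laplacian for a singular foliation, which differentiates in all leafwise directions. Androulidakis, Mohsen and Yuncken \cite{AMY} give a criterion for a given operator to be maximally hypoelliptic. Two other operators on forms are available for any $H$. The characteristic Laplacian of Green, Griffiths and Kerr is not hypoelliptic in general \cite{DM}. The sums of squares of Lie derivatives studied in \cite{ELL} are not self-adjoint in general.

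Here is the idea of the construction. Compatibility conditions for $d_H$ come from relations among brackets of horizontal vector fields. Relations of length at most $j$ need not form a vector bundle when $j<r$, but they do when $j\geq r$. We therefore give all the short relations the artificial weight $r+1$, and we keep them as odd generators instead of dividing by them. The resulting algebra resolves the algebra of differential operators, and its associated graded algebra is the same at singular and at regular points. The complex is then obtained by taking \emph{all} syzygies of prescribed weights, one degree at a time.

Section~\ref{s:proofs} states an algebraic and an analytic theorem and derives the main results from them. Section~\ref{s:prelim} introduces the coefficients, the algebra and the complex, and gives examples. The statements of Section~\ref{s:proofs} are proved in Section~\ref{s:tech}.

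\section{Rockland complexes and proofs of main results}\label{s:proofs}

Let $H$ have step at most $r$. We treat two settings together.
\begin{description}
\item[(A)] $H$ is bracket-generating, $\cO=C^\infty(M)$ and $\widehat M=M$.
\item[(B)] $M$ is compact, and $\cO\supset C^\infty(M)$ is the algebra of leafwise smooth functions defined in Section~\ref{s:coeff}. Its elements are continuous on a compact space $\widehat M$, which contains $M$ as a dense subset.
\end{description}
The settings agree when both apply. In each of them, $\fg=\cO\cdot\cF$ is a finitely generated projective $\cO$-module and a Lie algebra of derivations of $\cO$. By a differential operator we mean one built from $\cO$ and $\cF$.

Let $\fn$ be the free nilpotent Lie algebra of step $r$ with generators $e_1,\dots,e_p$, and let $G$ be its simply connected group. The letter $\pi$ always denotes a nontrivial irreducible unitary representation of $G$, acting on its space of smooth vectors. For a word $I=(i_1,\dots,i_j)$ put $|I|=j$ and $X_I=X_{i_1}\cdots X_{i_j}$. Given a local frame $X_1,\dots,X_p$ of $H$, consider an expression
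\begin{equation}\label{e:local}
P=\sum_{|I|\leq m}a_IX_I,
\end{equation}
where the $a_I$ are matrices over $\cO$. Its \emph{symbol} at $z\in\widehat M$ in $\pi$ is $\sum_{|I|=m}a_I(z)\pi(e_I)$.

\begin{definition}\label{d:rock}
An operator is \emph{Rockland of order $m$} if, on a neighborhood of each point of $\widehat M$, it has an expression \eqref{e:local} whose symbol is injective for all $z$ in that neighborhood and all $\pi$. A complex is \emph{Rockland} if any two consecutive operators have local expressions, of the prescribed orders, whose symbols form an exact sequence for all such $z$ and $\pi$. Here $D_{-1}=0$.
\end{definition}

\begin{theorem}\label{t:alg}
In both settings there is a canonical complex $(\cE^\bullet,D)$ of finitely generated projective $\cO$-modules and differential operators with the following properties.
\begin{enumerate}
\item It starts with $D_0=d_H$ and is Rockland with orders $1,r,r,\dots$.
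\item It is homotopy equivalent, by differential operators, to the de Rham complex $\Hom_\cO(\Lambda^\bullet\fg,\cO)$.
\item In setting {\rm(A)}, its ranks depend only on $n,p,r$, and it is functorial as in Theorem~\ref{t:complex}(b).
\item In setting {\rm(B)}, its restriction to any leaf is the complex attached to that leaf in setting {\rm(A)}.
\end{enumerate}
\end{theorem}

By the Serre--Swan theorem, Theorem~\ref{t:complex} is Theorem~\ref{t:alg} in setting (A). The analytic input is the following estimate, which involves no derivatives transverse to the leaves.

\begin{theorem}\label{t:est}
In setting {\rm(B)}, let $P$ be a Rockland operator of order $m$ on a finitely generated projective $\cO$-module $\cE$. Then $P$ is hypoelliptic on each leaf. If $u\in L^2$ and $Pu\in\cE$ in the weak sense, then $u\in S^m$ and
\[
\|u\|_{S^m}\leq C\bigl(\|Pu\|+\|u\|\bigr),
\]
with $C$ independent of $u$.
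\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:general}]
In orthonormal frames of the $E^k$, symbols respect products and formal adjoints. A smooth vector killed by the symbol of $\Delta_k^l$ is therefore killed by the symbols of $D_k$ and $D_{k-1}^*$. By exactness it lies in the image of the symbol of $D_{k-1}$. It is also orthogonal to that image, so it is zero. Thus $P=\Delta_k^l+1$ is Rockland of order $m=lm_k$.

Suppose that $u\in L^2$ is orthogonal to $P\cE^k$. Then $Pu=0$ weakly, so $u\in S^m$ by Theorem~\ref{t:est}. Integration by parts (Section~\ref{s:sob}) gives $0=(Pu,u)\geq\|u\|^2$. Hence $\Delta_k^l$ is essentially self-adjoint. The domain of its closure is contained in $S^m$ by the estimate, and $S^m$ is contained in the domain of its adjoint by integration by parts. This proves (a). The closure of $\Delta_k^l$ is the $l$-th power of the closure of $\Delta_k$, since the latter is a self-adjoint extension. Part (b) follows, because $(1+\Delta_k)^l\varphi(\Delta_k)(1+\Delta_k)^l$ is bounded for all $l$.

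By (a), elements of $\ker\Delta_k$ lie in $S^\infty$. They are killed by $D_k$ and $D_{k-1}^*$, so $\ker\Delta_k$ injects into the reduced cohomology of $(S^\infty(E^\bullet),D)$. Surjectivity is clear for $k=0$. Let $k\geq1$, $u\in S^\infty(E^k)$ and $D_ku=0$. For $\lambda>0$ put $v_\lambda=(\Delta_k+\lambda)^{-1}u\in S^\infty$. The identity $D_k\Delta_k=\Delta_{k+1}D_k$ gives $D_kv_\lambda=0$, so
\[
u-\lambda v_\lambda=\Delta_kv_\lambda\in D_{k-1}S^\infty(E^{k-1}).
\]
By (a) and the spectral theorem, $\lambda v_\lambda$ converges in $S^\infty$, as $\lambda\to0$, to the projection of $u$ onto $\ker\Delta_k$. This proves surjectivity.

The maps and homotopies in Theorem~\ref{t:alg}(2) act continuously on $S^\infty$, so they identify the two reduced cohomologies. Finally, a function lies in $S^\infty$ exactly when all its iterated derivatives along $\cF$ lie in $L^2$. This proves (c).
\end{proof}

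\begin{proof}[Proof of Theorem~\ref{t:hodge}]
Here $M$ is the only leaf, so hypoellipticity follows from Theorem~\ref{t:est}. Every vector field has horizontal order $r$. Hence $S^{rj}$ embeds into the usual Sobolev space of order $j$. It follows that $S^\infty=C^\infty$ and that the inclusion $S^r\subset L^2$ is compact. By Theorem~\ref{t:general}(a), the spectrum of $\Delta_k$ is discrete and its Green operator preserves $C^\infty$. This gives the decomposition. Exact de Rham forms form a closed subspace, so the last assertion is Theorem~\ref{t:general}(c).
\end{proof}

\begin{remark}
Injectivity of $H\to TM$ is never used. The results hold for any vector bundle $H$ with a bundle map to $TM$, and hence for any finite family of H\"ormander vector fields. In Theorem~\ref{t:complex}(b), a bundle map $H\to H'$ compatible with $d\phi$ must then be given along with $\phi$.
\end{remark}

We finish this section with the question of length. Let $H$ be bracket-generating and equiregular near $x$. Let $n_j$ be the dimension of the $j$-th layer of the osculating graded Lie algebra at $x$, and put $\nu(x)=\prod_jj^{n_j}$. Let $J_x^w$ be the space of smooth functions modulo those with $X_If(x)=0$ for all $|I|\leq w$.

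Call a complex \emph{weighted} if its bundles are finite sums of subbundles labeled by integers, and the component of a differential from label $s$ to label $s'$ has horizontal order $s'-s$. Taking $J^{w-s}_x$-jets in each summand with label $s$ gives a complex of vector spaces for each $w$. We say that the complex is \emph{exact on weighted jets} at $x$ if, in each fixed degree $k$ and for all large $w$, the cohomology of the jet complex is $\R$ for $k=0$ and zero for $k>0$. The complexes of \cite{Ru94,Ru99} have this property.

\begin{propos}\label{p:length}
The complex \eqref{e:complex} is exact on weighted jets at every equiregular point. If a weighted complex of finite length has this property, then $\nu$ takes the same value at all equiregular points. There is a distribution of step three on $\R^5$ for which $\nu$ takes two values.
\end{propos}

\section{Preliminaries}\label{s:prelim}

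\subsection{Leafwise smooth coefficients}\label{s:coeff}
Let $M$ be compact and let $Z_1,\dots,Z_N$ generate $\cF$. We enlarge $C^\infty(M)$ so that $\cF$ becomes projective. This is a variant of Mohsen's blow-up \cite{Moh} (see also \cite{Lou}) in which all leaves are retained.

Let $\mathrm{Gr}$ be the compact manifold of subspaces of $\R^N$ of all dimensions, identified with their orthogonal projections. Define a Borel map $\Pi:M\to\mathrm{Gr}$ by
\[
\Pi(x)=\Bigl\{c\in\R^N:\sum c_iZ_i(x)=0\Bigr\}.
\]
Identify the set $M$ with the graph of $\Pi$, and let $\widehat M$ be its closure in $M\times\mathrm{Gr}$. Let $\cO$ be the algebra of restrictions to $\widehat M$ of smooth functions on $M\times\mathrm{Gr}$. If all leaves have the same dimension, then $\Pi$ is smooth and $\cO=C^\infty(M)$.

\begin{lemma}\label{l:coeff}
Each $X\in\cF$ lifts to a smooth vector field on $M\times\mathrm{Gr}$ whose flow preserves the graph of $\Pi$. Functions in $\cO$ are smooth along the leaves, $\cO$ is stable under $\cF$, and $\fg=\cO\cdot\cF$ is finitely generated projective.
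\end{lemma}

\begin{proof}
Write $[X,Z_i]=\sum_ja_{ji}Z_j$ with smooth $a_{ji}$. Along an integral curve $\gamma$ of $X$, let $c$ solve $c'=-a(\gamma)c$. Then $\sum c_iZ_i(\gamma)$ has zero Lie derivative along $X$, so it vanishes either identically or nowhere. Thus this linear equation transports $\Pi(\gamma(0))$ to $\Pi(\gamma(t))$. Its action on subspaces defines the lift. The next two assertions follow, since compositions of flows give charts on the leaves. The surjection $\cO^N\to\fg$ has kernel $\Pi\cO^N$, and $\Pi$ is an idempotent matrix over $\cO$. Hence $\fg$ is projective.
\end{proof}

The algebra $\cO$ has partitions of unity on $\widehat M$ and is closed under composition with smooth functions. A finitely generated projective module $\cE$ therefore has local frames near every point of $\widehat M$. It defines a Borel bundle $E$ on $M$. A metric on $E$ is \emph{admissible} if it comes from an $\cO$-valued inner product on $\cE$ that is positive definite at every point of $\widehat M$. Such metrics exist and admit local orthonormal frames.

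\subsection{Horizontal Sobolev spaces}\label{s:sob}
Let $S^m$ consist of all $u\in L^2(M,\mu)$ whose distributional derivatives $X_1\cdots X_ju$ lie in $L^2$ whenever $j\leq m$ and the $X_i$ are sections of $H$. A finite generating family of sections of $H$ gives a Hilbert norm on $S^m$.

For $f\in\cO$ and $X\in\cF$, the difference quotients of $f$ along the flow of $X$ converge uniformly. Hence $Xf\in\cO$ is also the distributional derivative. By Friedrichs' lemma, $C^\infty(M)$ is dense in $\{u\in L^2:Xu\in L^2\}$ for the graph norm. So this space is an $\cO$-module, the Leibniz rule holds, and we may integrate by parts between any two of its elements.

We put $S^m(E)=\cE\otimes_\cO S^m$, complexifying when needed. Differential operators have formal adjoints, and so they act weakly on $L^2(M,E)$ by duality with $\cE$. On $S^m(E)$ the weak action of \eqref{e:local} agrees with the termwise one.

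\subsection{A differential graded algebra}\label{s:dga}
We now work in either setting. Let $\cH=\cO\otimes_{C^\infty(M)}C^\infty(M,H)$, and let $\cL$ be the free Lie--Rinehart algebra on $\cH$ constructed by Kapranov \cite[(2.1.2), (2.2.5)(a)]{Kap}. It is filtered by bracket length,
\[
\cH=\cL_1\subset\cL_2\subset\cdots,\qquad[\cL_i,\cL_j]\subset\cL_{i+j},
\]
and $\gr\cL$ is the free Lie $\cO$-algebra on $\cH$. Where $H$ has a frame, $\cL$ is the tensor product of $\cO$ with the free real Lie algebra on that frame. Its enveloping algebra $\cT$ then consists of the expressions $\sum a_IX_I$, with the words $X_I$ treated as linearly independent. Let $\cD$ be the enveloping algebra of the Lie--Rinehart algebra $\fg$.

Evaluating formal brackets gives a homomorphism $\rho:\cL\to\fg$ with $\rho(\cL_r)=\fg$. Put $\cK=\ker\rho$ and $\cK_j=\cK\cap\cL_j$. Since $\fg$ is projective, $\cK_j$ is finitely generated projective for $j\geq r$, and
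\begin{equation}\label{e:grK}
\cK_j/\cK_{j-1}\cong\cL_j/\cL_{j-1}\qquad(j>r).
\end{equation}

Define $\cA=\Lambda_\cO\cK\otimes_\cO\cT$, with $\Lambda^a\cK\otimes\cT$ in homological degree $a$. Write $\bar c$ for the element of degree one given by $c\in\cK$. The product and the differential are determined by
\begin{equation}\label{e:rel}
\ell\,\bar c-\bar c\,\ell=\overline{[\ell,c]}\quad(\ell\in\cL),\qquad
\partial\bar c=c,\qquad\partial\cT=0,
\end{equation}
where $\Lambda\cK$ and $\cT$ are subalgebras. The product is well defined because elements of $\cK$ kill $\cO$, so the adjoint action makes $\cK$ an $\cL$-module. The derivation $\partial$ respects the relations. For example, it sends $\bar b\bar c+\bar c\bar b$ to $\overline{[b,c]}+\overline{[c,b]}=0$.

We filter $\cA$ by \emph{weight}. Elements of $\cO$ have weight zero and elements of $\cL_j$ have weight at most $j$. For $c\in\cK_j$, the element $\bar c$ has weight at most $\max(j,r+1)$. Let $F_w\cA$ be spanned by the products of total weight at most $w$. It is stable under $\partial$, and
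\begin{equation}\label{e:low}
F_w\cA\ \text{vanishes in degree $a$ if }w<a(r+1).
\end{equation}
By \eqref{e:rel}, this is the tensor product of the filtrations of $\Lambda\cK$ and $\cT$. Hence $\gr\cA=\Lambda(\gr\cK)\otimes_\cO\gr\cT$, where $\gr\cT$ is the tensor algebra of $\cH$. Each $\gr_w\cA$ is finitely generated projective, and $\cO$ is central in $\gr\cA$.

Put
\[
w_0=0,\qquad w_k=(k-1)r+1\quad(k\geq1).
\]
Let $\kappa$ be the residue field of a maximal ideal of $\cO$, and let $A=\kappa\otimes_\cO\gr\cA$. When working with $A$, we extend the scalars of $\fn$ to $\kappa$.

\begin{lemma}\label{l:dga}
\begin{enumerate}
\item[(i)] The natural map $\cA\to\cD$ is a quasi-isomorphism.
\item[(ii)] There is a weight-preserving quasi-isomorphism of algebras $A\to\Lambda K\otimes U(\fn)$. Here $K=\kappa\otimes\cK_r$ has degree $1$ and weight $r+1$, and the target has zero differential.
\item[(iii)] $\Tor^A_a(\kappa,\kappa)$ lies in weights at most $w_a$.
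\item[(iv)] If $\kappa=\R$ and $V$ is the space of smooth vectors of $\pi$, on which $A$ acts through $U(\fn)$, then $\Ext^\bullet_A(\R,V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter by the number of factors $\ell$ and $\bar c$. By the Poincar\'e--Birkhoff--Witt theorem \cite{Rin}, the associated graded map is the Koszul resolution $\Lambda\cK\otimes\Sym\cL\to\Sym\fg$ of the split sequence $0\to\cK\to\cL\to\fg\to0$.

(ii) Let $\ff=\kappa\otimes\gr\cL$, a free Lie algebra. By \eqref{e:grK}, the map of $\ff$-modules $\partial:\kappa\otimes\gr\cK\to\ff$ has image $\ff_{>r}$. Its kernel is $K$, which lies in the single weight $r+1$ and is thus killed by $\ff$. A complement of $K$ in that weight, together with all higher weights, is a submodule isomorphic to $\ff_{>r}$. Therefore
\[
A\cong\Lambda K\otimes\bigl(\Lambda\ff_{>r}\otimes U(\ff)\bigr).
\]
The second factor resolves $U(\ff/\ff_{>r})=U(\fn)$, as in (i).

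(iii) By (ii),
\[
\Tor_a^A(\kappa,\kappa)=\bigoplus_{i+2b=a}H_i(\fn)\otimes\Sym^bK.
\]
Since $w_{i+2}\geq w_i+r+1$, it is enough to show that $H^i(\fn)$ lies in weights at most $w_i$. This is clear for $i=0$. Let $\omega$ be a closed $i$-cochain of weight greater than $(i-1)r+1$, with $i\geq1$. Every argument has weight at most $r$, so $\iota_{e_j}\omega=0$ for all $j$. Since $\omega$ is closed, $\{y:\iota_y\omega=0\}$ is a subalgebra. It contains the generators, so $\omega=0$.

(iv) Similarly, $\Ext_A(\R,V)=\Sym K^*\otimes H^\bullet(\fn,V)$. The vanishing of $H^\bullet(\fn,V)$ is known \cite{Ru99,DH}, and can be seen as follows. By Schur's lemma, the highest layer of $\fn$ that acts nontrivially contains an element acting by a nonzero scalar. Its Lie derivative on cochains is that scalar plus a nilpotent operator. It is thus invertible, and it is null-homotopic by Cartan's formula.
\end{proof}

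\subsection{The complex}\label{s:constr}
We resolve the $\cA$-module $\cO$ by killing cycles, in the manner of Tate \cite{Tate}. No choices arise, because we kill all cycles of the prescribed weight.

Let $C^{(-1)}=\cO$, placed in degree $-1$ and weight $0$. Given the filtered differential graded module $C^{(k-1)}$, define
\begin{equation}\label{e:W}
\begin{aligned}
W_k&=\{\text{cycles of degree $k-1$ in }F_{w_k}C^{(k-1)}\},\\
C^{(k)}&=C^{(k-1)}\oplus(\cA\otimes_\cO W_k).
\end{aligned}
\end{equation}
The new generators $1\otimes v$ have degree $k$ and weight $w_k$, and $\partial(1\otimes v)=v$. Thus $W_0=\cO$ and $W_1=\cH$. Put
\[
C=\bigcup_kC^{(k)},\qquad Q=C/C^{(-1)}=\bigoplus_{k\geq0}\cA\otimes_\cO W_k.
\]

\begin{definition}
The complex $(\cE^\bullet,D)$ is $\Hom_\cA(Q,\cO)$, with $D\alpha=\alpha\circ\partial$.
\end{definition}

Explicitly, $\cE^k=\Hom_\cO(W_k,\cO)$. If $\sum_it_i\otimes v_i$ is the component of $v\in W_{k+1}$ in $\cT\otimes_\cO W_k$, then
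\begin{equation}\label{e:D}
(D_k\alpha)(v)=\sum_it_i\bigl(\alpha(v_i)\bigr).
\end{equation}
The $t_i$ have weight at most $w_{k+1}-w_k$. So $D_0=d_H$, and $D_k$ has horizontal order $r$ for $k\geq1$. The main point, proved in Lemma~\ref{l:main}, is that the kernels $W_k$ do not jump in rank.

\begin{remark}\label{r:metrics}
A Riemannian metric on $M$ induces a metric and a connection on $H$. For any $W$ with a connection, iterated covariant derivatives identify $\cT\otimes_\cO W$ with $\bigoplus_j\cH^{\otimes j}\otimes W$. So $\cK\subset\cT$ and, inductively, all $W_k$ embed as direct summands in sums of tensor powers of $\cH$. They inherit metrics, and they inherit connections by orthogonal projection. With this choice, the operators $\Delta_k$ commute with all local isometries preserving $H$.
\end{remark}

\subsection{Examples}\label{s:examples}
1. Multiplication identifies $\cT\otimes_\cO\cH$ with the elements of $\cT$ without constant term. Hence $W_2\cong\cK_{r+1}$. A horizontal $1$-form $\alpha$ extends uniquely to an $\cO$-linear form $\tilde\alpha$ on $\cL$ such that
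\[
\tilde\alpha([\ell,\ell'])=\rho(\ell)\tilde\alpha(\ell')-\rho(\ell')\tilde\alpha(\ell),
\]
and $D_1\alpha$ is the restriction of $\tilde\alpha$ to $\cK_{r+1}$. On a contact $3$-manifold, with $r=2$, this is Rumin's second order operator.

2. If $H$ is integrable and $r=1$, then $K=0$ and $\cA\to\cD$ is a filtered quasi-isomorphism. Exactness of the Koszul complex then gives $W_k=\Lambda^k\cH$, and we recover the leafwise de Rham complex.

3. The Martinet distribution is spanned by $X=\partial_x$ and $Y=\partial_y+\frac12x^2\partial_z$, and has $r=3$. Put
\[
a=\alpha(X),\quad b=\alpha(Y),\quad c=Xb-Ya,\quad e=Xc-x\partial_za,\quad h=Yc-x\partial_zb.
\]
Then
\[
D_1\alpha=(c-xe,\ h,\ Xe-\partial_za,\ Ye-\partial_zb,\ Yh).
\]
The first two components come from the short relations, which were given weight $4$.

4. On the group $G$, the words of length at most $r$ in the generating vector fields are linearly independent at every point. So an operator $P$ of horizontal order $r-1$ with $Pd_H=0$ vanishes. For $p\geq2$, this shows that the order of $D_1$ cannot be lowered.

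\section{Proofs of Theorems~\ref{t:alg} and~\ref{t:est}}\label{s:tech}

\subsection{The resolution}
The following induction is modeled on estimates for the weights of syzygies over Veronese subrings; see \cite{Bac}. For a residue field $\kappa$, consider the differential graded $A$-module
\[
N_k=\bigoplus_{w>w_k}\kappa\otimes_\cO\gr_wC^{(k)}.
\]

\begin{lemma}\label{l:main}
For all $k\geq0$ and all $\kappa$, the following hold.
\begin{description}
\item[(a$_k$)] $W_0,\dots,W_k$ are finitely generated projective. The complex $F_{w_k}C^{(k)}$ is acyclic, lies in degrees at most $k$, and equals $W_k$ in degree $k$.
\item[(b$_k$)] For $i\geq0$, $\Tor_i^A(\kappa,N_k)$ lies in weights at most $ir+1$.
\item[(c$_k$)] If $i<k$, then $H_i(N_k)=0$, and $H_i(\kappa\otimes F_wC^{(k)})=0$ for all $w\geq w_k$.
\end{description}
\end{lemma}

\begin{proof}
Under (a$_k$), all $\gr_wC^{(k)}$ and $F_wC^{(k)}$ are bounded complexes of finitely generated projective left $\cO$-modules. In particular, tensoring with $\kappa$ preserves the short exact sequences of the filtration and the acyclicity of $F_{w_k}C^{(k)}$.

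The complex $F_0C^{(0)}$ is the identity map of $\cO$, which gives (a$_0$). The module $N_0$ is the augmentation ideal of $A$, so $\Tor_i^A(\kappa,N_0)=\Tor^A_{i+1}(\kappa,\kappa)$. Thus (b$_0$) is Lemma~\ref{l:dga}(iii). Assume now (a$_k$) and (b$_k$).

\emph{Proof of} (c$_k$). The space $\Tor_i^A(\kappa,N_k)$ lies in weights greater than $w_k$, as $N_k$ does. For $0\leq i<k$ we have $ir+1\leq w_k$, so it vanishes by (b$_k$). If $H_i(N_k)$ is the lowest nonzero homology, then
\[
\Tor_i^A(\kappa,N_k)=\kappa\otimes_{U(\fn)}H_i(N_k)\neq0
\]
by the graded Nakayama lemma. So $i\geq k$. The second assertion follows by induction on $w$, starting from the acyclic complex $\kappa\otimes F_{w_k}C^{(k)}$.

\emph{Proof of} (a$_{k+1}$). Consider $F_{w_{k+1}}C^{(k)}$. A nonzero element of $\cA\otimes W_j$ of degree greater than $k$, with $j\leq k$, has weight at least
\[
(k+1-j)(r+1)+w_j>w_{k+1}
\]
by \eqref{e:low}. So this complex lies in degrees at most $k$. By (c$_k$), it is exact in degrees below $k$ over every residue field. By Nakayama's lemma, applied from the lowest degree upward, it is split exact in those degrees over $\cO$. Hence its module $W_{k+1}$ of top cycles is finitely generated projective. The complex $F_{w_{k+1}}C^{(k+1)}$ is obtained by adjoining $W_{k+1}$ in degree $k+1$, so it is acyclic.

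\emph{Proof of} (b$_{k+1}$). Put
\[
T_s=\kappa\otimes\gr_sC^{(k+1)},\qquad
N'=\bigoplus_{s>w_k}T_s,\qquad T=\bigoplus_{w_k<s\leq w_{k+1}}T_s.
\]
We have exact sequences of $A$-modules
\begin{gather*}
0\to N_k\to N'\to A\otimes_\cO W_{k+1}\to0,\\
0\to N_{k+1}\to N'\to T\to0.
\end{gather*}
We claim that
\begin{equation}\label{e:T}
H_j(T)\ \text{lies in weights at most }jr.
\end{equation}
If $w_k<s<w_{k+1}$, then $s\leq kr$ and $T_s$ is a weight component of $N_k$. Its homology lies in degrees $j\geq k$ by (c$_k$). If $s=w_{k+1}$, then $s\leq(k+1)r$, and (a$_{k+1}$) gives
\[
H_j(T_s)\cong H_{j-1}(\kappa\otimes F_{s-1}C^{(k)}).
\]
This vanishes for $j\leq k$ by (c$_k$). The claim follows.

Since $N_{k+1}$ lies in weights above $w_{k+1}$, it is enough to show that $\Tor^A_i(\kappa,N_{k+1})$ vanishes in each weight $w>\max(w_{k+1},ir+1)$. By the first sequence and (b$_k$), $\Tor^A_i(\kappa,N')$ vanishes in that weight. Filtering $T$ by weight, we see that $\Tor^A_{i+1}(\kappa,T)$ is built from subquotients of
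\[
\Tor^A_a(\kappa,\kappa)\otimes H_j(T),\qquad a+j=i+1.
\]
For $a=0$ the weights here are at most $w_{k+1}$. For $a\geq1$, Lemma~\ref{l:dga}(iii) and \eqref{e:T} bound them by $(a-1)r+1+jr=ir+1$. So $\Tor^A_{i+1}(\kappa,T)$ also vanishes in weight $w$. The second sequence now gives (b$_{k+1}$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
The modules $\cE^k$ are finitely generated projective by Lemma~\ref{l:main}.

(1) Let $\kappa=\R$ be the residue field at $z\in\widehat M$, and put $\overline Q=\kappa\otimes\gr Q$. This is a semifree $A$-module. By \eqref{e:D}, the symbol sequence at $z$ in $\pi$ is $\Hom_A(\overline Q,V)$, where $V$ is the space of smooth vectors.

In weights above $w_{b+1}$, the homology $H_b(\overline Q)$ equals $H_b(N_{b+1})$, which is zero. So $H_b(\overline Q)$ is finite-dimensional, and its weight filtration has trivial quotients as a $U(\fn)$-module. By Lemma~\ref{l:dga}(iv), all terms of the first quadrant spectral sequence
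\[
\Ext_A^a\bigl(H_b(\overline Q),V\bigr)\Longrightarrow H^{a+b}\bigl(\Hom_A(\overline Q,V)\bigr)
\]
vanish. Thus the symbol sequence is exact.

(2) The complex $C$ is the union of the acyclic complexes $F_{w_k}C=F_{w_k}C^{(k)}$. Hence $Q\to\cO$ is a quasi-isomorphism. By Lemma~\ref{l:dga}(i) and flatness of the $W_k$, so is
\[
Q\longrightarrow\cD\otimes_\cA Q=\cD\otimes_\cO W_\bullet.
\]
Therefore $\cD\otimes_\cO W_\bullet$ is a resolution of $\cO$ by finitely generated projective $\cD$-modules. The complex $\cD\otimes_\cO\Lambda^\bullet\fg$ of \cite{Rin} is another one. They are homotopy equivalent over $\cD$, by an equivalence that is unique up to homotopy. Applying $\Hom_\cD(\cdot,\cO)$ gives (2).

(3) Let $d_j$ be the dimension of the $j$-th layer of $\fn$, and let $\chi_w$ be the Euler characteristic of $F_w\cA$. Lemma~\ref{l:dga}(ii) gives
\[
\sum_w\chi_wq^w=\frac{(1-q^{r+1})^{\dim\fn-n}}{(1-q)\prod_{j\leq r}(1-q^j)^{d_j}}.
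\]
Acyclicity of $F_{w_k}C$ gives $\sum_{j\leq k}(-1)^j\chi_{w_k-w_j}\operatorname{rank}W_j=1$. This determines the ranks recursively from $n,p,r$.

Let $\phi:M\to M'$ satisfy $d\phi(H)\subset H'$. Mark the objects on $M'$ by primes, and write $\phi^*=\cO\otimes_{\cO'}(\cdot)$. The pullback Lie algebroid \cite{HM} of $\cL'$ consists of the pairs $(\xi,\sum f_i\otimes\ell_i)\in\fg\oplus\phi^*\cL'$ with $d\phi(\xi)=\sum f_i\,\rho'(\ell_i)\circ\phi$. Such a pair acts on $\phi^*C'$ by
\[
f\otimes u\longmapsto\xi f\otimes u+\sum ff_i\otimes\ell_iu.
\]
Since $\cL$ is free, the map $X\mapsto(X,d\phi(X))$ on $\cH$ extends to a homomorphism $\ell\mapsto(\rho(\ell),\phi_*\ell)$ into this algebroid. We have $\phi_*\cL_j\subset\phi^*\cL'_j$, and hence $\phi_*\cK_j\subset\phi^*\cK'_j$ for $j\geq r$. If $\phi_*c=\sum f_i\otimes c_i$ with $c_i\in\cK'$, let $\bar c$ act by $\sum f_i\otimes\bar c_i$. The relations \eqref{e:rel} hold by the Leibniz rule, so $\phi^*C'$ is a filtered differential graded $\cA$-module.

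The complex $F_{w_k}\phi^*C'$ is acyclic, with top term $\phi^*W'_k$ in degree $k$. So each of its cycles of degree $k-1$ is the boundary of a unique element of $\phi^*W'_k$. By induction on $k$, the identity of $\cO$ extends uniquely to a filtered $\cA$-linear chain map $C\to\phi^*C'$, and this map sends $W_k$ to $\phi^*W_k'$. For $\alpha'\in\cE'^k$, the map $1\otimes\alpha':\phi^*Q'\to\cO$ is $\cA$-linear by the chain rule. Composing with $Q\to\phi^*Q'$ gives the required map of complexes. Uniqueness shows that it respects composition.

(4) Let $\Sigma$ be a leaf. The functor $C^\infty(\Sigma)\otimes_\cO(\cdot)$ takes $\fg\cong(1-\Pi)\cO^N$ to the vector fields on $\Sigma$. It takes $\cL$ and $\cT$ to the corresponding objects for $\Sigma$. The sequences defining $\cK_j$ for $j\geq r$, and those defining $W_k$, are split exact. So the functor preserves these modules and the whole construction \eqref{e:W}.
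\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:length}]
Give $E^k$ the label $w_k$. Let $\fn/\mathfrak i$ be the osculating algebra at an equiregular point $x$. The jet complex at $x$ is dual to the fiber of $F_w(\cD\otimes W_\bullet)$, where $\cD$ is filtered by horizontal order. The associated graded complex of this fiber is $U(\fn/\mathfrak i)\otimes_A\overline Q$. Both $H_\bullet(\overline Q)$ and
\[
\Tor^A\bigl(U(\fn/\mathfrak i),\R\bigr)=\Sym K\otimes H_\bullet(\mathfrak i)
\]
are finite-dimensional in each degree. By the spectral sequence for $\Tor$, so is the homology of the graded complex. Hence, in a fixed degree and for large $w$, the homology of the filtered piece equals that of the whole fiber of $\cD\otimes W_\bullet$. This is $\R$ in degree zero and vanishes otherwise, because the resolution splits over $\cO$.

For a weighted complex of finite length, put $R(q)=\sum(-1)^k\rho_{k,s}q^s$, where $\rho_{k,s}$ is the rank of the summand of degree $k$ and label $s$. The generating function of the Euler characteristics of the jet complexes at $x$ is
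\[
\frac{R(q)}{(1-q)\prod_j(1-q^j)^{n_j}}.
\]
If the complex is exact on weighted jets at $x$, the coefficients are eventually equal to $1$. Then $R(q)/(1-q)^n\to\nu(x)$ as $q\to1$, and the left side does not depend on $x$.

Finally, choose a smooth function $f$ on $\R$ with $f=0$ on $(-\infty,0]$ and $f'>0$ on $(0,\infty)$. The fields
\[
\partial_1,\qquad\partial_2+x_1\partial_4+x_1^2\partial_5,\qquad\partial_3+f(x_1)\partial_5
\]
have growth vector $(3,5)$ where $x_1>0$ and $(3,4,5)$ where $x_1<0$. The corresponding values of $\nu$ are $4$ and $6$.
\end{proof}

\subsection{The estimate}
We lift the operator to $G$, in the spirit of Rothschild and Stein \cite{RS}, along the exponential maps used in \cite{AS}. We then integrate over the base point. For this we need a local estimate that is uniform in the lifted vector fields.

Identify $G$ with $\fn$ by the exponential map. Let $B\subset\fn$ be the open unit ball and $Y_j$ the left invariant vector field given by $e_j$. A tuple $\tilde X=(\tilde X_1,\dots,\tilde X_p)$ of vector fields on $\overline B$ is called \emph{free} if its commutators corresponding to a basis of $\fn$ form a frame everywhere. All tuples close to $Y$ in $C^\infty(\overline B)$ are free. A free tuple makes $B$ a filtered manifold with osculating group $G$.

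We use the following consequence of the parametrix theorem of Dave and Haller \cite[Theorem~A]{DH}, which extends the theorem of Helffer and Nourrigat \cite{HN}. \emph{Let $\tilde X$ be free, and let $\tilde P=\sum_{|I|\leq m}\tilde a_I\tilde X_I$ have smooth matrix coefficients. Suppose that its symbol is injective at each point of $B$ in each $\pi$. Then $\tilde P$ is hypoelliptic, and for some $C$,}
\begin{equation}\label{e:max}
\sum_{|I|\leq m}\|\tilde X_If\|\leq C\bigl(\|\tilde Pf\|+\|f\|\bigr),\qquad f\in C_c^\infty(\tfrac12B).
\end{equation}

\begin{lemma}\label{l:unif}
Let $a_I^0$, $|I|=m$, be constant matrices such that $\sum a_I^0\pi(e_I)$ is injective for all $\pi$. Put $a_I^0=0$ for $|I|<m$. There are a $C^\infty$-neighborhood $\mathcal U$ of $Y$ and $\eta,C>0$ such that, if $\tilde X\in\mathcal U$ and $\sup|\tilde a_I-a_I^0|\leq\eta$ for all $I$, then
\[
\sum_{|I|\leq m}\|\tilde X_If\|_{L^2(\frac14B)}\leq C\bigl(\|\tilde Pf\|_{L^2(B)}+\|f\|_{L^2(B)}\bigr),\qquad f\in C^\infty(B).
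\]
\end{lemma}

\begin{proof}
We first show that \eqref{e:max} holds uniformly for $\tilde X$ near $Y$ when $\tilde a_I=a_I^0$. Consider the Fr\'echet space of smooth tuples $R$ on $\overline B$ that vanish to infinite order at $0$, and its open subset on which $Y+R$ is free. For each integer $C$, the $R$ for which $Y+R$ satisfies \eqref{e:max} form a relatively closed set. These sets cover the open subset, so by Baire's theorem one of them has an interior point $R^0$. Tuples vanishing near $0$ are dense in this Fr\'echet space, so we may assume that $R^0$ vanishes near $0$.

Choose a composition $\tau$ of a dilation by $s>0$ and a left translation such that $\tau(\overline B)\subset\frac12B\setminus\{0\}$ and $R^0=0$ on $\tau(\overline B)$. Then $\tau_*Y=sY$. Take $\theta\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. For every sufficiently small tuple $R$, the tuple $Y+R^0+s^{-1}\tau_*(\theta R)$ satisfies \eqref{e:max} with a fixed constant. Applying that estimate to $f\circ\tau^{-1}$ gives \eqref{e:max} for $Y+R$, uniformly in $R$.

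For small $\eta$, the error caused by replacing $a_I^0$ with $\tilde a_I$ is absorbed by the left side of \eqref{e:max}. It remains to remove the support condition. We may assume that $\mathcal U$ is bounded in $C^m$. Take $\chi\in C_c^\infty(\frac12B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\frac14B$, and put $b_j=\sum_{|I|=j}\|\chi^j\tilde X_If\|$. Applying \eqref{e:max} to $\chi^mf$ gives
\[
b_m\leq C\Bigl(\|\tilde Pf\|+\sum_{j<m}b_j\Bigr).
\]
One integration by parts gives $b_j^2\leq Cb_{j-1}(b_j+b_{j+1})$ for $0<j<m$. Consequently $\sum_{j<m}b_j\leq\delta b_m+C_\delta b_0$ for every $\delta>0$, and the lemma follows.
\end{proof}

Let $X_1,\dots,X_p$ be sections of $H$ that form a frame near $x_0\in M$. Identify $\fn$ with the span of the brackets of length at most $r$ in the free Lie algebra. For $y\in\fn$, let $X_y^\varepsilon$ be the vector field obtained from $y$ by substituting $\varepsilon X_j$ for $e_j$. Put
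\[
\Phi_x(y)=\Phi(y,x)=\exp(X_y^\varepsilon)x.
\]

\begin{lemma}\label{l:lift}
For $x$ near $x_0$ and small $\varepsilon>0$, the map $\Phi_x$ is a submersion from $B$ to the leaf through $x$. There are vector fields $\tilde X_j$ on $\overline B$, depending smoothly on $x$, that are $\Phi_x$-related to $\varepsilon X_j$. As $\varepsilon\to0$, they converge to $Y_j$ in $C^\infty(\overline B)$, uniformly in $x$.
\end{lemma}

\begin{proof}
The fields $X_y^1$ generate $\cF$ near $x_0$. So there we can write
\[
[X_y^\varepsilon,X_v^\varepsilon](x)=X^\varepsilon_{c_x^\varepsilon(y,v)}(x),
\]
where $c_x^\varepsilon:\fn\times\fn\to\fn$ is bilinear, smooth in $x$ and polynomial in $\varepsilon$. For homogeneous $y,v$ of total weight at most $r$, we take $c_x^\varepsilon(y,v)=[y,v]$. In higher total weight, $c_x^\varepsilon$ carries a positive power of $\varepsilon$. Thus $c_x^0$ is the bracket of $\fn$.

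Put $\gamma(t)=\exp(tX_y^\varepsilon)x$, and let $b:[0,1]\to\fn$ solve
\[
b'+c^\varepsilon_{\gamma(t)}(y,b)=v,\qquad b(0)=0.
\]
Then $X^\varepsilon_{b(t)}(\gamma(t))$ solves the variational equation for the derivative of $\gamma(t)$ with respect to $y$ in the direction $v$. Writing $b(1)=\Theta v$, we obtain
\[
d\Phi_x(y)v=X^\varepsilon_{\Theta v}(\Phi_x(y)).
\]
The matrix $\Theta$ is smooth in $(\varepsilon,x,y)$. At $\varepsilon=0$ it equals $(1-e^{-\ad y})/\ad y$, which is invertible and takes $Y_j(y)$ to $e_j$. So $\Theta$ is invertible for small $\varepsilon$, and we put $\tilde X_j=\Theta^{-1}e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}]
Fix $z_0\in\widehat M$ lying over $x_0$, and write $P$ near $z_0$ in the form \eqref{e:local}. Define
\[
\tilde P_x=\sum_{|I|\leq m}\varepsilon^{m-|I|}(a_I\circ\Phi_x)\tilde X_I.
\]
For leafwise smooth $u$ we have
\begin{equation}\label{e:inter}
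\tilde X_I(u\circ\Phi_x)=\varepsilon^{|I|}(X_Iu)\circ\Phi_x,\qquad
\tilde P_x(u\circ\Phi_x)=\varepsilon^m(Pu)\circ\Phi_x.
\end{equation}
By Lemma~\ref{l:coeff}, the fields $X_y^\varepsilon$ lift to $M\times\mathrm{Gr}$, linearly in $y$. So $a_I\circ\Phi_x(y)$ is a smooth function of $(y,x,\Pi(x))$. Fix $\varepsilon>0$ and a neighborhood $\Omega$ of $z_0$ in $\widehat M$ so small that, for all $x\in\Omega\cap M$, the operator $\tilde P_x$ has injective symbols and satisfies the hypotheses of Lemma~\ref{l:unif}, with $a^0_I=a_I(z_0)$ for $|I|=m$. Each $\tilde P_x$ is hypoelliptic. Since $\Phi_x$ is a submersion to the leaf, $P$ is hypoelliptic on the leaf near $x$.

Next we extend \eqref{e:inter} to weak solutions. Let $\Psi$ be the space of smooth functions of $(y,x,\Pi(x))$ with compact support in $B\times\Omega$. For each $y$, the map $x\mapsto\Phi(y,x)$ is a diffeomorphism of $M$ with a smooth positive Jacobian $J(y,x)$ relative to $\mu$. So $u\mapsto u\circ\Phi$ is bounded from $L^2(M)$ to $L^2(B\times M)$. Its adjoint $\Phi_*$ maps $\Psi$ into $\cO$, again by Lemma~\ref{l:coeff}. Taking adjoints in \eqref{e:inter}, for test functions $u\in\cO$, gives
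\begin{equation}\label{e:adj}
\Phi_*\tilde X_I^*\psi=\varepsilon^{|I|}X_I^*\Phi_*\psi,\qquad
\Phi_*\tilde P^*\psi=\varepsilon^mP^*\Phi_*\psi,\qquad\psi\in\Psi.
\end{equation}

Suppose that $u\in L^2$ and $Pu=f\in\cE$ weakly. Apply \eqref{e:adj} to products $\psi_1(y)\psi_2(x)$, with $\psi_1$ in a countable dense set of test functions. It follows that, for almost all $x\in\Omega\cap M$,
\[
\tilde P_x(u\circ\Phi_x)=\varepsilon^mf\circ\Phi_x
\]
in the sense of distributions on $B$. The right side is smooth. Hence $u\circ\Phi_x$ is smooth and satisfies the estimate of Lemma~\ref{l:unif}, with a constant independent of $x$.

Let $\Omega'$ be a neighborhood of $z_0$ with closure in $\Omega$. Take $\chi\in C_c^\infty(\frac14B)$ with integral $1$ and sufficiently small support around $0$. For $v\in\cO$ supported in $\Omega'$, the function $\psi=\chi J\cdot(v\circ\Phi)$ belongs to $\Psi$. It satisfies $\Phi_*\psi=v$ and $\|\psi\|\leq C\|v\|$. By \eqref{e:adj}, Lemma~\ref{l:unif} and the Cauchy--Schwarz inequality in $x$, for $|I|\leq m$ we get
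\[
|(u,X_I^*v)|=\varepsilon^{-|I|}\bigl|(u\circ\Phi,\tilde X_I^*\psi)\bigr|\leq C\bigl(\|f\|+\|u\|\bigr)\|v\|.
\]
By the Leibniz rule, for each $\theta\in\cO$ supported in $\Omega'$ we have $\theta u\in S^m$ and $\|\theta u\|_{S^m}\leq C_\theta(\|f\|+\|u\|)$. Finitely many sets $\Omega'$ cover the compact space $\widehat M$, and a partition of unity completes the proof.
\end{proof}

\end{document}
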